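\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Exm}[Th]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lAb}{lAb}
\DeclareMathOperator{\LAb}{LAb}
\DeclareMathOperator{\RAb}{RAb}

\title{\bf Auslander Bounds from a Single Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We shorten the proof of Wei's theorem identifying Auslander bounds with
projective and injective dimensions. The differentials of one resolution
are themselves the cocycles that detect the bounds.
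\end{abstract}

\section{Introduction}

In what follows $R$ is an arbitrary associative ring with identity. We write
$\Mod R$ for the category of left $R$-modules, and $\fmod R$ for the
subcategory of those which admit a resolution by finitely generated
projective modules.

The small left Auslander bound $\lAb M$ of a module $M$ measures how late
$\Ext_R^i(M,N)$ can be nonzero, for $N\in\fmod R$, given that it vanishes
for all large $i$. Auslander conjectured that this bound is finite for every
finitely generated module over an artin algebra. Jorgensen and \c{S}ega
\cite{JS} disproved the conjecture; see also Smal{\o} \cite{Sm}. Finiteness
of the bound nevertheless has strong consequences, as the main theorem of
Wei's paper \cite{W} shows.

\begin{quote}
{\bf Theorem} (Wei). {\it Let $M\in\fmod R$. If $\Ext_R^i(M,M\oplus R)$
vanishes for all large $i$, then $\lAb M=\pd M$, the value $\infty$ being
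allowed.}
\end{quote}

We know of two arguments for results of this kind. Christensen and Holm
\cite[Theorem 2.3]{CH} treat complexes over left noetherian rings whose
finitely generated modules all have finite bound. They use the derived
category, a projective and an injective resolution, and a mapping cone. Soto
Levins \cite{SL} adapts their argument to a single complex of finite bound.
The other argument is Wei's own \cite[Theorem 2.11]{W}, and it is the simpler
of the two. It applies the bound $m$ to the syzygies of $M$, shifts dimension
$m$ times in the first variable to reach
$\Ext_R^1(\Omega^mM,\Omega^{m+1}M)=0$, and then invokes the splitting
criterion for short exact sequences.

Our proof keeps the first of these three steps and replaces the other two by
one equation, $d=rd$. It needs no preliminary lemma, and it covers the big
left and big right bounds as well. Since Wei's proof is already short, the
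saving is modest, and we claim a shorter route rather than a new method. The
idea of testing against syzygies is taken from \cite{W} and also occurs in
\cite{CH}. Reading a differential as a cocycle is classical; see, for
instance, the proof of \cite[Lemma VIII.2.1]{B}.

Section 2 contains the proof, and a refinement in which the bound is needed
in one degree only. Section 3 applies these to tilting modules and explains,
by an example, why the syzygies are retained.

We use the notation of \cite{W}. The class $M^{>t}$ consists of the modules
$N$ with $\Ext_R^i(M,N)=0$ for all $i>t$, and $M^{\gg}$ is the union of these
classes over $t\ge0$. Exchanging the arguments of $\Ext$ gives ${}^{>t}M$ and
${}^{\gg}M$. The direct summands of finite direct sums of copies of $M$ form
the class $\add M$. Projective and injective dimension are written $\pd$ and
$\id$; both are taken to be $0$ for the zero module.

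\section{Auslander bounds}

We first recall the invariants from \cite[Section 2]{W}.

\begin{Def}
For $M\in\Mod R$, put
\begin{align*}
\lAb M&=\inf\{m\ge0\mid M^{\gg}\cap\fmod R\subseteq M^{>m}\},\\
\LAb M&=\inf\{m\ge0\mid M^{\gg}\subseteq M^{>m}\},\\
\RAb M&=\inf\{m\ge0\mid {}^{\gg}M\subseteq{}^{>m}M\},
\end{align*}
where $\inf\emptyset=\infty$.
\end{Def}

Here is the whole of \cite[Theorem 2.11]{W}. Its first part is the theorem
stated in the introduction.

\begin{Th}\label{main}
Let $M\in\Mod R$.
\begin{enumerate}
\item[\rm(1)] If $M\in\fmod R$ and $M\oplus R\in M^{\gg}$, then
$\lAb M=\pd M$.
\item[\rm(2)] If $M$ and all free modules lie in $M^{\gg}$, then
$\LAb M=\pd M$.
\item[\rm(3)] If $M$ and all injective modules lie in ${}^{\gg}M$, then
$\RAb M=\id M$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) and (2). Both bounds lie between $0$ and $\pd M$. So it suffices to
show, for each integer $n$ with $1\le n\le\pd M$, that the bound in question
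is at least $n$.

Let $(P,d)$ be a projective resolution of $M$, and put $K_0=M$ and
$K_j=d(P_j)\subseteq P_{j-1}$ for $j\ge1$. In case (1) take the $P_j$
finitely generated; the tails of $P$ then show that $K_j\in\fmod R$. By
hypothesis $K_0$ and all $P_j$ lie in $M^{\gg}$. Hence so does $K_n$, by
induction, since $0\to K_{j+1}\to P_j\to K_j\to0$ gives exact sequences
\begin{equation}\tag{$*$}
\Ext_R^{i-1}(M,K_j)\longrightarrow\Ext_R^i(M,K_{j+1})
\longrightarrow\Ext_R^i(M,P_j).
\end{equation}
The surjection $d\colon P_n\to K_n$ is a cocycle in $\Hom_R(P,K_n)$. It is not
a coboundary: if $d=rd$ with $r\colon P_{n-1}\to K_n$, then $r$ is a
retraction, so $K_{n-1}\cong P_{n-1}/K_n$ is projective and $\pd M<n$. Thus
$\Ext_R^n(M,K_n)\ne0$, and the bound is at least $n$.

(3) Reverse the arrows. Explicitly, $0\le\RAb M\le\id M$. Let
$1\le n\le\id M$, take an injective resolution $(I,d)$ of $M$, and let $Z^j$
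be the kernel of $I^j\to I^{j+1}$. As $Z^0\cong M$, the exact sequences
\[
\Ext_R^{i-1}(Z^j,M)\longrightarrow\Ext_R^i(Z^{j+1},M)
\longrightarrow\Ext_R^i(I^j,M)
\]
give $Z^n\in{}^{\gg}M$. The inclusion $Z^n\to I^n$ is a cocycle in
$\Hom_R(Z^n,I)$. If it were a coboundary $ds$, then $s$ would be a section of
$I^{n-1}\to Z^n$, making $Z^{n-1}$ injective and $\id M<n$. Thus
$\Ext_R^n(Z^n,M)\ne0$ and $\RAb M\ge n$.
\end{proof}

\begin{Rem}\label{rem}
(1) In the proof of parts (1) and (2), the first argument of $\Ext$ is always
$M$. The lower bound uses only the formula $\Ext_R^i(M,-)=H^i\Hom_R(P,-)$ for
the one resolution $P$, and the exact sequence $(*)$.

(2) The proof that $\Ext_R^n(M,K_n)\ne0$ for $1\le n\le\pd M$ uses no
hypothesis on $M$.
\end{Rem}

The bound $\lAb M$ is the index from which the ascending chain of classes
$M^{>t}\cap\fmod R$ is constant. Keeping track of degrees in $(*)$ shows that
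one equality in this chain can be enough.

\begin{Pro}\label{one}
Let $M\in\fmod R$ and $m\ge0$, and suppose that $M\oplus R\in M^{>m}$. Then
$\pd M\le m$ if and only if $M^{>m+1}\cap\fmod R=M^{>m}\cap\fmod R$.
\end{Pro}

\begin{proof}
If $\pd M\le m$, both classes are $\fmod R$. Suppose that $\pd M>m$, and take
$P$ as in the proof of Theorem \ref{main}(1). We have $K_0\in M^{>m}$, while
$K_{m+1}\notin M^{>m}$ by Remark \ref{rem}(2). Choose $j$ with
$K_j\in M^{>m}$ and $K_{j+1}\notin M^{>m}$. Since $P_j\in M^{>m}$, the
sequence $(*)$ gives $K_{j+1}\in M^{>m+1}$. So the two classes differ.
\end{proof}

\section{Homological conjectures}

Consider the following conditions on a module $T\in\fmod R$.
\begin{enumerate}
\item[(T1)] $\pd T<\infty$.
\item[(T2)] $T\in T^{>0}$.
\item[(T3)] For some $n\ge0$ there is an exact sequence
$0\to R\to T_0\to\cdots\to T_n\to0$ with all $T_j\in\add T$.
\end{enumerate}
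The module $T$ is \emph{tilting} when all three hold. Wei
\cite[Proposition 3.2]{W} recasts the Wakamatsu tilting conjecture as the
assertion that (T2) and (T3) imply (T1). The case $n=0$ is the
Auslander--Reiten conjecture, to which a counterexample has been announced in
the preprint \cite{O}. We do not use that example. The implication does hold
under either of the following hypotheses, the first of which comes from
\cite[Proposition 3.3]{W}.

\begin{Pro}
Let $T\in\fmod R$ satisfy {\rm(T2)} and {\rm(T3)}, with $n$ as in {\rm(T3)}.
If $\lAb T<\infty$, or if $T^{>n+1}\cap\fmod R=T^{>n}\cap\fmod R$, then $T$ is
tilting.
\end{Pro}

\begin{proof}
Let $L_j$ be the image of the map into $T_j$ in (T3). Then
$L_n=T_n\in T^{>0}$, and the exact sequences $0\to L_j\to T_j\to L_{j+1}\to0$
give $L_j\in T^{>n-j}$ by descending induction. As $L_0\cong R$, we have
$T\oplus R\in T^{>n}$. Now apply Theorem \ref{main}(1) or Proposition
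\ref{one}, respectively.
\end{proof}

One may ask whether the syzygies in the proof of Theorem \ref{main} could be
replaced by easier test modules. The following example shows that in general
there is little choice. The algebra and the module go back to Schulz
\cite{Sc}; compare \cite{Sm}.

\begin{Exm}
Let $k$ be a field and let $q\in k^{\times}$ have infinite order. The algebra
\[
R=k\langle x,y\rangle/(x^2,\ y^2,\ xy+qyx)
\]
is local and self-injective of dimension four. Its socle is $J^2$, where $J$
is the radical. Put $a_j=x+q^jy$ and $M=R/Ra_0$. Since $a_{j+1}a_j=0$ and
$\dim Ra_j=2$, right multiplication by the $a_j$ gives a free resolution of
$M$ with $K_j\cong R/Ra_j$. These two-dimensional modules are not projective,
so $\pd M=\infty$. If $\rho_j$ is the rank of $a_j$ acting on $N\in\fmod R$,
then
\[
\dim\Ext_R^i(M,N)=\dim N-\rho_{i-1}-\rho_i\qquad(i\ge1).
\]
On $R$ all these ranks are $2$, and on $M$ they are $1$ for $j\ge1$. Hence
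$R\in M^{>0}$ and $M\in M^{>1}$, so Theorem \ref{main} gives $\lAb M=\infty$.

Now let $N\in M^{\gg}\cap\fmod R$ be any module with $\Ext_R^n(M,N)\ne0$,
where $n\ge1$. Remove its free summands, which contribute nothing to these
groups. We claim that \emph{$N$ then contains a copy of $K_{n-1}$ or of
$K_n$.}

First, $J^2N=0$, since otherwise $R$ would embed in $N$ and split off. So each
$a_j$ induces a linear map $N/S\to S$ of rank $\rho_j$, where $S$ is the socle
of $N$. The displayed formula for large $i$ forces $\dim N/S=\dim S$. The
formula for $i=n$ then shows that $N/S\to S$ has a nonzero kernel for some
$j\in\{n-1,n\}$. Choose $u\in N\setminus S$ with $a_ju=0$. The module $Ru$ is
a quotient of $K_j$ of dimension at least two, so $Ru\cong K_j$.
\end{Exm}

\end{document}
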